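\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Fl}{{\mathbb F}_\ell}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

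\begin{document}
\title{The Chu quasi-dual of a free group is its completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every free group is dense in its Chu quasi-dual. Thus,
although the free group on two generators fails Chu duality by a theorem
of Thom, it satisfies this duality up to completion. Equivalently, a
family of continuous maps $U(n)^r\to U(n)$, $n\geq 1$, is a limit of word
maps, uniformly in each dimension, if and only if it is compatible with
conjugation, direct sums and tensor products. Density also holds for
surface groups, and for all groups obtained from these and from finitely
generated free groups by free products, direct products and
commensurability. In all these cases the quasi-dual is Chu reflexive.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that a unitary matrix is assigned to each finite dimensional
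unitary representation of a discrete group $G$, compatibly with
equivalence, direct sums and tensor products. By Tannaka--Kre\u{\i}n
duality, such an assignment is a point of the Bohr compactification $bG$,
that is, a pointwise limit of elements of $G$. Chu \cite{chu} proposed to
recognize $G$ inside $bG$ by requiring the matrix to depend continuously
on the representation. The continuous assignments, with uniform
convergence in each dimension, form the \emph{Chu quasi-dual} $G^{xx}$.
For Abelian groups the equality $G^{xx}=G$ is Pontryagin duality, and Chu
asked whether it holds for the free group $F$ on two generators.
Hern\'andez and Wu \cite{hw}, who established the duality for a class of
$FC$ groups, singled out this question among the open problems of the
theory. Thom \cite{thom} answered it in the negative by constructing
non-trivial words that are uniformly close to the identity on $U(n)$.
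His theorem shows that $F$ is not complete, but it does not determine
$F^{xx}$. What remains of Chu's question is whether $F^{xx}$ contains
anything besides the completion of $F$. Density of a group in its
quasi-dual already occurs in \cite[Section 3]{hw}, as a hypothesis in a
criterion for the reflexivity of $G^{xx}$.

The computations of quasi-duals of discrete groups that we know from the
literature are of two kinds. In the first, all finite dimensional unitary
representations have virtually Abelian image, as happens for $FC$ groups
and for the Heisenberg group \cite{poguntke,hw}. In the second, there are
finitely many classes of irreducible representations in each dimension,
and then $G^{xx}=bG$ \cite{fh}. Neither applies to $F$, which has
continuous families of representations with dense image in every compact
simple Lie group. The closest approximation result is due to Chen
\cite[Proposition 6.1]{chen}. It concerns compact sets of pairs in
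$U(n)^2$ which, after a fixed power substitution, split neither as direct
sums nor as tensor products. On such a set, the uniform closure of the
word maps contains all real powers of its small $SU(n)$-valued elements.

Here we prove that every free group is dense in its Chu quasi-dual
(Theorem \ref{free}), so that the quasi-dual is exactly the completion.
This may be read as a Weierstrass theorem in which words take the place
of polynomials (Corollary \ref{words}). We obtain the same conclusion for
surface groups and for the groups built from free and surface groups by
free products, direct products and commensurability (Theorem
\ref{class}). All the resulting quasi-duals satisfy Chu duality
(Corollary \ref{reflexive}).

The proof treats one simple Lie group at a time. A local approximation
argument, which uses Thom's words and adapts Chen's idea of extracting
square roots by products of conjugates, leaves an obstruction in a
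polycyclic group of homotopy classes. The main point is that this
obstruction vanishes, and for this we use representations of all
dimensions together. By inducing representations, an element of $G^{xx}$
can be translated into $N^{xx}$ for any subgroup $N$ of finite index. We
show that the mod $\ell$ cohomology of the spaces of dense
representations dies as $N$ shrinks. Modulo the classes of limits of
words, the obstruction is therefore a product of $m$-th powers for every
$m$, and a theorem of Mal'cev forces it to be trivial.

\section{Basic Definitions and Facts}

The letters $F$, $G$, $M$, $N$ denote discrete groups, and $M\leq_f N$
means that $M$ is a subgroup of finite index in $N$. The operator norm of
a matrix is $\|\cdot\|$ and its Hilbert--Schmidt norm is $|\cdot|$. The
symbol $\log$ stands for the principal logarithm near the identity. For a
compact Lie group $L$, the set $\Hom(G,L)$ is compact in the topology of
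pointwise convergence, and we take the trivial homomorphism $1$ as its
base point. When $G$ is finitely generated, it is a real algebraic set
and hence a finite polyhedron.

Put $G^x_n=\Hom(G,U(n))$. A \emph{quasi-representation} is a family $p$ of
continuous maps $G^x_n\to U(n)$, $n\geq1$, such that
\begin{gather*}
p(\rho\oplus\sigma)=p(\rho)\oplus p(\sigma),\qquad
p(\rho\otimes\sigma)=p(\rho)\otimes p(\sigma),\\
p(u\rho u^{-1})=u\,p(\rho)\,u^{-1}
\end{gather*}
for all representations $\rho,\sigma$ and all unitary matrices $u$ of the
appropriate size. Under pointwise multiplication these families form the
group $G^{xx}$. It is complete for the increasing sequence of
bi-invariant pseudometrics
\[
d_n(p,q)=\sup\{\|p(\rho)-q(\rho)\|:\rho\in G^x_n\}.
\]
An element $w\in G$ defines the quasi-representation
$\epsilon_G(w):\rho\mapsto\rho(w)$, which we also call $w$. The same
definitions apply to any topological group, using continuous
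representations and compact-open topologies. The group is \emph{Chu
reflexive} when its evaluation map is a topological isomorphism.

We view $G^{xx}$ as the subgroup of $bG$ consisting of those $p$ for which
$\rho\mapsto p(\rho)$ is continuous, where $p(\rho)$ is the value at $p$
of the extension of $\rho$ to $bG$ (see \cite{chu,heyer}). Thus $p$
defines a continuous map $\Hom(G,L)\to L$ for every compact Lie group
$L$, and $p(\theta\circ\rho)=\theta(p(\rho))$ for every continuous
homomorphism $\theta$ of compact Lie groups.

\begin{proposition}\label{basic}
Let $p\in G^{xx}$.
\begin{enumerate}
\item If $N\leq_f G$, then $p=wp_1$ with $w\in G$ and $p_1\in N^{xx}$.
That is, $p(\rho)=\rho(w)\,p_1(\rho|_N)$ for all $\rho$.
\item There is $w\in G$ that agrees with $p$ on $G^x_1$.
\item If $d_1(p,1)<1$, then $p$ lies in the closure of $[G,G]$ in $bG$.
\end{enumerate}
\end{proposition}
\begin{proof}
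Each representation $\sigma$ of $N$ is a diagonal block of the
restriction to $N$ of $\mathrm{Ind}_N^G\sigma$. Hence $bN$ embeds in $bG$,
and $bG$ is a finite union of cosets $w\,bN$ with $w\in G$. If
$p_1=w^{-1}p\in bN$, then $p_1(\sigma)$ is a block of
$p_1(\mathrm{Ind}_N^G\sigma)$, so it is continuous in $\sigma$. This
proves (1). The restriction of $p$ to the compact Abelian group $G^x_1$
is a continuous character. Pontryagin duality gives (2). Under the
hypothesis of (3) this character is trivial, so $p$ is annihilated by
every character of $bG$.
\end{proof}

\begin{theorem}[Thom \cite{thom}]\label{thom}
Given $n$ and $\delta>0$, there is a non-trivial word $w$ in two letters
such that $\|w(u,v)-1\|<\delta$ for all $u,v\in U(n)$.
\end{theorem}

For $\rho\in G^x_n$, let $S_\rho$ be the commutator subgroup of the
identity component of $\overline{\rho(G)}$, and let $\fs_\rho$ be its Lie
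algebra. The group $S_\rho$ is compact, connected and semisimple. Observe
that $\fs_{\rho\oplus\sigma}$ is a subalgebra of
$\fs_\rho\oplus\fs_\sigma$ that projects onto both summands. Recall also
that the semisimple subalgebras of $\fu(n)$ form finitely many conjugacy
classes.

\begin{lemma}\label{jordan}
Let $G$ be finitely generated and let $n\geq1$. There are $N\leq_f G$ and
$\varepsilon\in(0,1)$ such that, for each unitary representation $\rho$
of $G$ of dimension at most $2n$:
\begin{enumerate}
\item $\rho(N)$ normalizes every simple ideal of $\fs_\rho$, and
$\rho([N,N])$ is a dense subgroup of $S_\rho$;
\item if $u\in S_\rho$ and $\|u-1\|<\varepsilon$, then
$\log u\in\fs_\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are finitely many possibilities for $S_\rho$ up to conjugacy, which
gives (2). Let $C$ be the centralizer of $S_\rho$ in
$K=\overline{\rho(G)}$. The index of $S_\rho C$ in $K$ is at most
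$|\mathrm{Out}(S_\rho)|$, and the identity component of $C$ is a torus. By
Jordan's theorem, in the form given in \cite[Section 2]{thom}, a
virtually Abelian subgroup of $U(2n)$ has an Abelian subgroup whose index
is bounded in terms of $n$. Thus $K$ has a subgroup $S_\rho A$ of bounded
index, with $A$ closed, Abelian and centralizing $S_\rho$. Let $N$ be the
intersection of the finitely many subgroups of $G$ whose index is at most
this bound. Then $S_\rho\subset\overline{\rho(N)}\subset S_\rho A$, and
(1) follows.
\end{proof}

\section{Free Groups}

This section is devoted to the following theorem.

\begin{theorem}\label{free}
Every free group $F$ is dense in $F^{xx}$.
\end{theorem}

For the free group of rank $r$ we have $F^x_n=U(n)^r$, and the theorem
takes the following form.

\begin{corollary}\label{words}
Let $p_n:U(n)^r\to U(n)$, $n\geq1$, be arbitrary maps. The following
conditions are equivalent:
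\begin{itemize}
\item[(i)] the maps $p_n$ are continuous and are compatible with
simultaneous conjugation, direct sums and tensor products of $r$-tuples;
\item[(ii)] there is a sequence of words in $r$ letters whose word maps
converge uniformly to $p_n$ on $U(n)^r$ for every $n$.
\end{itemize}
\end{corollary}

Freeness enters the proof through one property, which we now isolate. An
inverse system of Abelian groups $(E_N)$, indexed by the subgroups
$N\leq_f G$, is \emph{null} if for each $N$ there is $M\leq_f N$ such that
$E_M\to E_N$ is zero. Subsystems, quotients and extensions of null
systems are null. Consequently, a first quadrant spectral sequence that
is natural in $N$ and has null $E_2$-terms has a null abutment in each
degree.

We say that a finitely generated group $G$ has \emph{property} (A) if the
system
\[
H^j(\Hom(N,L),1;\Fl),\qquad N\leq_f G,
\]
is null for every compact Lie group $L$, every prime $\ell$ and every
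$j\geq0$. The transition maps are induced by the restriction maps
$r:\Hom(N,L)\to\Hom(M,L)$.

\begin{theorem}\label{main}
If a finitely generated group $G$ has property {\rm(A)}, then $G$ is dense
in $G^{xx}$.
\end{theorem}

We first check that this covers free groups of finite rank.

\begin{lemma}\label{hopf}
Let $N$ be finitely generated, $L$ a compact Lie group and $\ell$ a prime.
There is a normal subgroup $N_0\leq_f N$ such that, for all $y\in N_0$,
the map $e_y:\Hom(N,L)\to L$, $\rho\mapsto\rho(y)$, induces zero on
$H^*(L,1;\Fl)$. In particular, finitely generated free groups have
property {\rm(A)}.
\end{lemma}
\begin{proof}
The Hopf algebra $H^*(L;\Fl)$ and the graded commutative algebra
$H^*(\Hom(N,L);\Fl)$ are finite. Hence the graded algebra homomorphisms
from the first to the second form a finite group under convolution. The
map $y\mapsto e_y^*$ is a homomorphism from $N$ into this group, and we
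let $N_0$ be its kernel. If $N$ is free, then $N_0$ has a finite basis
$y_1,\dots,y_k$, and restriction to $N_0$ is the map
$(e_{y_1},\dots,e_{y_k})$ into $L^k$. The K\"unneth formula finishes the
proof.
\end{proof}

The proof of Theorem \ref{main} rests on two partial results,
Propositions \ref{local} and \ref{divisible}. The first is analytic and
does not need property (A). We begin with a way of producing
one-parameter groups from words. As in \cite[Section 6]{chen}, products of
conjugates are used to halve a logarithm. In our situation the operator
that effects the halving cannot be assumed invertible.

For $g\in U(n)$ put
$T_g=2-\Ad g-\Ad g^{-1}=(1-\Ad g)^*(1-\Ad g)$, acting on $\fu(n)$. If
$\|g-1\|\leq 1/4$, the spectrum of $T_g$ lies in $[0,1/4]$.

\begin{lemma}\label{halving}
There are constants $c,C>0$, words $v_k(x,y)$, and a continuous function
$f$ on $[0,1/4]$, positive on $(0,1/4]$, with the following property. For
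each $n$, the sequence $2^k\log v_k(g,\exp\xi)$ is defined and converges
uniformly on the set of $(g,\xi)\in U(n)\times\fu(n)$ with
$\|g-1\|\leq1/4$ and $|\xi|\leq c$. Its limit $\eta$ satisfies
\[
|\eta-f(T_g)\xi|\leq C|\xi|^2 .
\]
\end{lemma}
\begin{proof}
For $k\geq0$, let $m_k$ be the largest power of $2$ not exceeding $1+k/8$,
so that $m_k>k/16$. The polynomial
\[
\phi_k(t)=1+t^{m_k}-(1-t)^{m_k}
\]
has even coefficients. We may therefore write
\[
\tfrac12\phi_k(2-x-x^{-1})=\sum_{i=1}^{l_k}e_ix^{a_i},
\qquad e_i=\pm1,\quad a_i\in\Z,
\]
with $l_k\leq\frac12(1+4^{m_k}+3^{m_k})\leq4^{m_k}\leq4\cdot2^{k/4}$.
Define $v_0=y$ and $v_{k+1}=\prod_i x^{a_i}v_k^{e_i}x^{-a_i}$.

On $[0,1/4]$ we have $0\leq\phi_k\leq1+4^{-m_k}$. Hence all the products
$\Phi_{i,k}=\phi_i\cdots\phi_{k-1}$ are bounded there by
$B=\prod_k(1+4^{-m_k})<\infty$. For fixed $i$ they converge uniformly as
$k\to\infty$. Indeed, $\sum_k|\phi_k-1|$ converges uniformly on
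$[\delta,1/4]$ for each $\delta>0$, while $0\leq\Phi_{i,k}\leq B\phi_i$ for
$k>i$, and $\phi_i(0)=0$. The function $f=\lim_k\Phi_{0,k}$ is continuous,
and it is positive on $(0,1/4]$ because each $\phi_k$ is.

The power series of $\exp$ and $\log$ give
$|\log\prod_i\exp\xi_i-\sum_i\xi_i|\leq2s^2$ whenever
$s=\sum_i|\xi_i|\leq1/4$. Put $\eta_k=2^k\log v_k(g,\exp\xi)$. As long as
$|\eta_k|\leq1/16$, we obtain
\[
\eta_{k+1}=\phi_k(T_g)\eta_k+\delta_k,\qquad
|\delta_k|\leq64\cdot2^{-k/2}|\eta_k|^2,
\]
and so
\[
\eta_k=\Phi_{0,k}(T_g)\xi+\sum_{i<k}\Phi_{i+1,k}(T_g)\delta_i .
\]
Take $c=(1024B^2)^{-1}$. By induction on $k$, the last sum has norm at
most $1024B^3|\xi|^2$, and $|\eta_k|\leq2B|\xi|\leq1/16$. Each term on the
right converges uniformly as $k\to\infty$, and the terms are dominated by
a fixed geometric series. The lemma follows with $C=1024B^3$.
\end{proof}

For a closed subset $X$ of $G^x_n$, let $W(X)$ be the uniform closure of
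the image of $G$ in $C(X,U(n))$. Let $\fL(X)$ be the real Banach space of
continuous maps $\xi:X\to\fu(n)$ such that
\[
\xi(\rho)\oplus\xi(\sigma)\in\fs_{\rho\oplus\sigma}
\qquad\text{for all }\rho,\sigma\in X .
\]
If $N$ and $\varepsilon$ are as in Lemma \ref{jordan}, and $q\in G^{xx}$
lies in the closure of $[N,N]$ in $bG$, then
\begin{equation}\label{log}
\sup_{\rho\in X}\|q(\rho)-1\|<\varepsilon
\quad\Longrightarrow\quad\log q\in\fL(X).
\end{equation}

\begin{proposition}\label{local}
Let $G$ be finitely generated and let $X\subset G^x_n$ be closed. Then
$\exp\xi\in W(X)$ for every $\xi\in\fL(X)$.
\end{proposition}
\begin{proof}
Take $N$ as in Lemma \ref{jordan}. Let $\fh$ be the set of $\xi\in\fL(X)$
such that $\exp t\xi\in W(X)$ for all $t\in\R$. By the Lie--Trotter
formula, $\fh$ is a closed subspace. It is invariant under conjugation by
$N$, so it is an $\R[N]$-module. We must show that it is dense in
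$\fL(X)$.

Let $\Omega_d$ be the set of pairs $\omega=(\rho,\fa)$, where $\rho\in X$
and $\fa$ is a simple subalgebra of $\fu(n)$ of dimension $d$ normalized
by $\rho(N)$. It is compact, because the simple subalgebras form finitely
many orbits in the Grassmannian. Write $\alpha_\omega$ for the
representation of $N$ on $\fa$, and $\xi(\omega)$ for the orthogonal
projection of $\xi(\rho)$ on $\fa$. Then $\xi(\omega)$ is continuous in
$\omega$, and $(b\xi)(\omega)=\alpha_\omega(b)\xi(\omega)$ for
$b\in\R[N]$. Define seminorms on $\fL(X)$ by
\[
|\xi|_d=\sup\{|\xi(\omega)|:\omega\in\Omega_e,\ e\leq d\},
\qquad\sup\emptyset=0 .
\]
The algebra $\fs_\rho$ is the orthogonal sum of at most $n$ simple ideals,
each normalized by $\rho(N)$. Hence $\sup_X|\xi|\leq n|\xi|_{n^2}$.

If $(\rho,\fa)\in\Omega_d$, then $\fs_\rho$ lies in the normalizer of
$\fa$, which is the orthogonal sum of $\fa$ and its centralizer. Thus the
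projection $\fs_\rho\to\fa$ is a homomorphism. Call $\omega$
\emph{regular} if this homomorphism is onto, and \emph{singular}
otherwise. We need four observations.

\smallskip
(i) \emph{If $\omega$ is regular, then $\alpha_\omega([N,N])$ is dense in
the adjoint group $\Int(\fa)$, and $\alpha_\omega(\R[N])=\End(\fa)$.} This
follows from Lemma \ref{jordan} and Burnside's theorem.

\smallskip
(ii) \emph{If $\omega\in\Omega_d$ is singular, then
$\alpha_\omega(\R[N])\neq\End(\fa)$, and $|\xi(\omega)|\leq n|\xi|_{d-1}$
for all $\xi\in\fL(X)$.} Indeed, the image of $\fs_\rho$ is a proper
$N$-invariant subspace of $\fa$, and if it is zero then $\alpha_\omega(N)$
is Abelian. Moreover, the simple ideals of $\fs_\rho$ of dimension at
least $d$ project to zero.

\smallskip
(iii) \emph{Suppose that $\omega$ is regular and that $\alpha_\omega$ and
$\alpha_{\omega'}$ have the same character. Then every $\xi\in\fL(X)$ that
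vanishes at $\omega$ vanishes at $\omega'$.} By (i) and (ii), the pair
$\omega'=(\rho',\fa')$ is also regular. The image of
$\fs_{\rho\oplus\rho'}$ in $\fa\oplus\fa'$ projects onto both summands. It
is a proper subalgebra, since otherwise $[N,N]$ would have dense image in
$\Int(\fa)\times\Int(\fa')$, where the two characters differ. By Goursat's
lemma it is the graph of an isomorphism, and it contains
$(\xi(\omega),\xi(\omega'))$.

\smallskip
(iv) \emph{If $\omega$ is regular, then $\eta(\omega)\neq0$ for some
$\eta\in\fh$.} Regard $\alpha=\alpha_\omega$ as a unitary representation
on $\fa\otimes\C$. No non-trivial word vanishes identically on
$\Int(\fa)$, since this group has non-Abelian free subgroups. By (i) and
Theorem \ref{thom}, for every $\delta>0$ there is $u\in[N,N]$ with
$\alpha(u)\neq1$ which is within $\delta$ of the identity in $\alpha$ and
in all the representations in $X$. Fix such an element $g$ for
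$\delta=1/4$, and put $D=f(T_{\alpha(g)})$. The operator $D$ is non-zero
on the Lie algebra $\ad\fa$ of $\Int(\fa)$, on which $N$ acts irreducibly.
Hence $z\mapsto\sup_{h\in N}|D\Ad\alpha(h)z|$ is a norm on $\ad\fa$.

Now choose $u$ for a sufficiently small $\delta$. After replacing $u$ by a
conjugate, the vector $z=\log\alpha(u)\in\ad\fa$ satisfies $|Dz|>C|z|^2$.
Put $u_k=v_k(g,u)\in[N,N]$. By Lemma \ref{halving} and \eqref{log}, the
maps $2^k\log u_k$ converge uniformly on $X$ to some $\eta\in\fL(X)$. As
$\exp t\eta=\lim_k u_k^{\lfloor2^kt\rfloor}$, we have $\eta\in\fh$. The
same lemma, applied in $\alpha$, gives
$\ad\eta(\omega)=\lim_k2^k\log\alpha(u_k)\neq0$.

\smallskip
We now prove by induction on $d$ that $\fh$ is dense in $\fL(X)$ for
$|\cdot|_d$. This is trivial for $d\leq2$. For the inductive step we use
the Capelli polynomial and Razmyslov's observation that it absorbs traces
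(cf.\ \cite{rowen}). With $m=d^2$, let
\[
\kappa(x;y)=\sum_{\tau}\mathrm{sgn}(\tau)\,
y_0x_{\tau(1)}y_1\cdots x_{\tau(m)}y_m ,
\]
the sum being over the permutations of $\{1,\dots,m\}$. It is multilinear
and alternating in the $x_i$, so it vanishes on every algebra of dimension
less than $m$. It does not vanish on $M_d(\R)$: take for the $x_i$ all the
matrix units, and for the $y_i$ matrix units such that only the term
$\tau=1$ survives. Its values thus span a non-zero ideal, which is all of
$M_d(\R)$. Left multiplication by $a$ on the $m$-dimensional space
$M_d(\R)$ has trace $d\tr a$, so on that algebra
\begin{equation}\label{capelli}
\sum_{i=1}^m\kappa(x_1,\dots,ax_i,\dots,x_m;y)=d\,(\tr a)\,\kappa(x;y).
\end{equation}

Let $\fm\subset\fh$ be the span of the elements $\kappa(x;y)\eta$ with
$x_i,y_i\in\R[N]$ and $\eta\in\fh$. Its members vanish on $\Omega_e$ for
$e<d$. By (i) and (iv), their values at a regular point
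$(\rho,\fa)\in\Omega_d$ fill $\fa$. Let $Z$ be the compact Hausdorff
quotient of $\Omega_d$ obtained by identifying points with the same
character. By \eqref{capelli}, the space $\fm|_{\Omega_d}$ is stable under
multiplication by the functions $\omega\mapsto\tr\alpha_\omega(h)$,
$h\in N$. By the Stone--Weierstrass theorem, its uniform closure is a
module over $C(Z,\R)$.

Let $\zeta\in\fL(X)$ and $\delta>0$. By induction we may subtract an
element of $\fh$ and assume that $|\zeta|_{d-1}<\delta$. On each fibre of
$\Omega_d\to Z$, some $\xi\in\fm$ satisfies
$|\zeta(\omega)-\xi(\omega)|<n\delta$. If all points of the fibre are
singular, take $\xi=0$ and use (ii). Otherwise, take $\xi$ equal to
$\zeta$ at one regular point and use (iii). The inequality persists over a
neighborhood in $Z$, so a partition of unity on $Z$ gives one $\xi\in\fm$
for which it holds on all of $\Omega_d$. Then $|\zeta-\xi|_d<n\delta$,
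which completes the induction.
\end{proof}

We turn to the topological part. Let $S$ be a compact connected simple Lie
group with trivial center, let $\fs$ be its Lie algebra, and let
$\Theta=\Aut(S)$, a compact Lie group. For $G$ finitely generated and
$N\leq_f G$, put
\[
X_N=\Hom(N,S),\qquad Y_N=\{\rho\in X_N:\overline{\rho(N)}\neq S\}.
\]
The group $\Theta$ acts on this pair, and it acts freely on
$X_N\setminus Y_N$.

\begin{lemma}\label{fixed}
There is a finite dimensional orthogonal representation $V$ of $S$ such
that a closed subgroup of $S$ fixes a non-zero vector if and only if it is
proper. Consequently $Y_N$ is compact and semialgebraic, and there are
proper closed subgroups $L_1,\dots,L_t$ of $S$ such that every proper
closed subgroup has a conjugate contained in some $L_i$.
\end{lemma}
\begin{proof}
A proper closed subgroup of positive dimension acts reducibly on the
irreducible $S$-module $V_1=\fs\otimes\C$. By Jordan's theorem, the
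irreducible representations of the finite subgroups of $S$ have bounded
dimension. Hence all finite subgroups act reducibly on an irreducible
complex $S$-module $V_2$ of sufficiently large dimension. By Schur's
lemma we may take for $V$ the direct sum of the spaces of traceless
endomorphisms of $V_1$ and $V_2$. The set $Y_N$ is a projection of the
compact algebraic set of pairs $(\rho,v)$, where $v$ is a unit vector
fixed by $\rho(N)$. Finally, a linear action of a compact Lie group has
finitely many conjugacy classes of stabilizers.
\end{proof}

Below, $H^*_\Theta$ denotes Borel equivariant cohomology, with local
coefficients given by a $\pi_0(\Theta)$-module. The next proof uses the
spheres of multiples of $V$ to single out the proper subgroups, a familiar
device in equivariant topology.

\begin{lemma}\label{null}
If $G$ has property {\rm(A)}, then the system $H^j_\Theta(X_N,Y_N;A)$ is
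null for every $j$ and every finite $\pi_0(\Theta)$-module $A$.
\end{lemma}
\begin{proof}
We first show that $H^j(Y_N,1;\Fl)$ is null. Let $\Sigma$ be the unit
sphere of $V^{\oplus(j+3)}$, and put
\[
I_N=\{(\rho,v)\in X_N\times\Sigma:\rho(N)\text{ fixes }v\},
\qquad J=\{1\}\times\Sigma .
\]
These spaces are compact and semialgebraic, so their singular and sheaf
cohomology agree. The first projection maps $I_N$ onto $Y_N$. Its fibres
are spheres of dimension at least $j+2$, and $J$ is the fibre over $1$.
The Vietoris--Begle theorem gives an isomorphism
\[
H^j(Y_N,1;\Fl)\cong H^j(I_N,J;\Fl),
\]
natural in $N$. The second projection has a Leray spectral sequence
\[
H^a(\Sigma;\mathcal H^b_N)\Longrightarrow H^{a+b}(I_N,J;\Fl),
\]
where the stalk of $\mathcal H^b_N$ at $v$ is
$H^b(\Hom(N,\mathrm{Stab}(v)),1;\Fl)$. The stabilizers fall into finitely
many conjugacy classes. By (A), given $N$ and $b$, one subgroup
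$M\leq_f N$ makes the morphism $\mathcal H^b_M\to\mathcal H^b_N$ vanish on
all stalks, and hence vanish. The $E_2$-terms are therefore null, and so
is $H^j(Y_N,1;\Fl)$.

The system $H^j(X_N,1;\Fl)$ is null by (A). The exact sequence of the
triple shows that $H^j(X_N,Y_N;\Fl)$ is null for all $j$ and $\ell$. By
induction on the order, the same holds with coefficients in any finite
Abelian group. It remains to apply the spectral sequence
\[
H^a(B\Theta;H^b(X_N,Y_N;A))\Longrightarrow H^{a+b}_\Theta(X_N,Y_N;A).
\qedhere
\]
\end{proof}

Let $\cE_N$ be the group of continuous $\Theta$-equivariant maps
$X_N\to S$ that equal $1$ on $Y_N$, with the uniform topology. Let $P_N$
be its group of path components. For $M\leq_f N$, composition with
$r:X_N\to X_M$ defines a homomorphism $r^*:P_M\to P_N$. We write $P^m$ for
the subgroup of a group $P$ generated by its $m$-th powers.

\begin{proposition}\label{divisible}
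The group $P_N$ is polycyclic. If $G$ has property {\rm(A)}, then for every
$N\leq_f G$ and $m\geq1$ there is $M\leq_f N$ such that
$r^*P_M\subset P_N^m$.
\end{proposition}
\begin{proof}
A pair of compact invariant semialgebraic sets in an orthogonal
representation of a compact Lie group is a finite equivariant CW pair
\cite{ps}. This applies to $(X_N,Y_N)$, which lies in a power of
$\End(\fs)$. The cells outside $Y_N$ are free, so we can use the cellular
approximation and obstruction theory of \cite[II.2, II.3]{dieck}. For a
$\pi_0(\Theta)$-module $A$, the group $C^j(A)$ of equivariant cellular
cochains of the pair is a sum of copies of $A$, one for each $j$-cell
outside $Y_N$. Since these cells are free, the complex $C^*(A)$ computes
$H^*_\Theta(X_N,Y_N;A)$.

For $j\geq1$, let $\cE_N^{(j)}$ be the normal subgroup of maps equal to $1$
on the $(j-1)$-skeleton, and let $P_N^{(j)}$ be its image in $P_N$. We
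have $P_N^{(1)}=P_N$, because $S$ is connected, and $P_N^{(j)}=1$ for large
$j$. The group $\pi_j=\pi_j(S)$ is finitely generated and Abelian.
Restriction to the $j$-cells defines a homomorphism
\[
o:\cE_N^{(j)}\longrightarrow C^j(\pi_j).
\]
Here $o(s)$ is the obstruction cocycle to deforming $s$ into the constant
map, and $[s]\in P_N^{(j+1)}$ whenever $o(s)$ is a coboundary. Thus
$P_N^{(j)}/P_N^{(j+1)}$ is a quotient of a subgroup of $C^j(\pi_j)$, and
$P_N$ is polycyclic.

Assume (A). We claim that, given $N$, $j$ and $m$, there is $N_1\leq_f N$
with
\begin{equation}\label{step}
r^*P_{N_1}^{(j)}\subset P_N^m\,P_N^{(j+1)} .
\end{equation}
Let $B\subset C^j(\pi_j)$ be the group of coboundaries, and put
$E=o(\cE_N^{(j)})+B$. Let $k$ be $m$ times the exponent of the torsion
subgroup of $C^j(\pi_j)/E$. Then $E\cap kC^j(\pi_j)\subset mE$. By Lemma
\ref{null}, choose $N_1$ so that restriction induces zero on $H^j_\Theta$
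with coefficients in $\pi_j/k\pi_j$. Replace $r$ by a cellular map
homotopic to it through equivariant maps of pairs. If
$s_1\in\cE_{N_1}^{(j)}$, then $s=s_1\circ r$ lies in $\cE_N^{(j)}$, and
$o(s)=r^*o(s_1)$ is a coboundary modulo $k$. Hence
\[
o(s)\in B+(E\cap kC^j(\pi_j))\subset B+m\,o(\cE_N^{(j)}).
\]
So $o(u^{-m}s)\in B$ for some $u\in\cE_N^{(j)}$, which proves \eqref{step}.

Finally, we show by induction on $j$ that for every $N$ there is
$M\leq_f N$ with $r^*P_M\subset P_N^mP_N^{(j)}$. This is trivial for $j=1$.
To pass from $j$ to $j+1$, choose $N_1$ as in \eqref{step}, and then choose
$M\leq_f N_1$ such that $P_M$ maps into $P_{N_1}^mP_{N_1}^{(j)}$. The image
of $P_M$ in $P_N$ then lies in $P_N^mP_N^{(j+1)}$. For a given $N$, taking
$j$ large proves the proposition.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
List the compact simple Lie algebras as
$\mathfrak g_1,\mathfrak g_2,\dots$ in order of non-decreasing dimension.
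Say that a compact Lie group has \emph{level at most} $j$ if each simple
ideal of its Lie algebra is among $\mathfrak g_1,\dots,\mathfrak g_j$. This
condition passes to closed subgroups and finite products. We prove the
following statement by induction on $j$.

\smallskip
$(D_j)$ \emph{If $N\leq_f G$, $p\in N^{xx}$, and $L$ has level at most $j$,
then $p$ is a uniform limit on $\Hom(N,L)$ of elements of $N$.}
\smallskip

The theorem is the case $N=G$, $L=U(n)$.

We first reduce $(D_j)$ to products of a torus and simple groups with
trivial center. By (A) in degree zero, there is $M\leq_f N$ such that
restriction maps $\Hom(N,L)$ into the connected component $\mathcal C$ of
$1$ in $\Hom(M,L)$. The members of $\mathcal C$ take values in the identity
component $L^0$. The quotient $\overline L$ of $L^0$ by a suitable finite
central subgroup $Z$ is a product of the required kind. Write $p=wp_1$
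with $w\in N$ and $p_1\in M^{xx}$. Suppose that $w_k\in M$ converges
uniformly to $p_1$ on $\Hom(M,\overline L)$. Then the connected sets
$(w_k^{-1}p_1)(\mathcal C)$ contain $1$ and eventually lie in any given
neighborhood of $Z$. Hence they shrink to $1$, and $ww_k\to p$ uniformly
on $\Hom(N,L)$. This proves the reduction.

Now $(D_0)$ follows from Proposition \ref{basic}(2). Assume $(D_{j-1})$,
and let $S$ be the adjoint group of $\fs=\mathfrak g_j$. By the reduction,
it suffices to approximate $p$ simultaneously on $X_N=\Hom(N,S)$ and on
$\Hom(N,L)$, where $L$ is any group of level at most $j-1$. Embed
$L\times S$ in some $U(n)$, and consider the closed subsets
\[
\cX_N=\Hom(N,L)\cup X_N,\qquad \cY_N=\Hom(N,L)\cup Y_N
\]
of $N^x_n$. In each union the two sets meet only at $1$. Write
$W_N=W(\cX_N)$, and extend the members of $\cE_N$ by $1$ on $\Hom(N,L)$. We
must show that the restriction of $p$ to $\cX_N$ belongs to $W_N$.

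\smallskip
\emph{Step 1. Let $\xi:\cX_N\to\fu(n)$ be continuous. Suppose that its
restriction to $\cY_N$ lies in $\fL(\cY_N)$, and that its restriction to
$X_N$ is $\fs$-valued and $\Theta$-equivariant. Then $\exp\xi\in W_N$.}

By Proposition \ref{local}, it is enough to check that
$\xi(\rho)\oplus\xi(\sigma)\in\fs_{\rho\oplus\sigma}$ for
$\rho\in X_N\setminus Y_N$ and $\sigma\in\cX_N$. This is clear if
$\fs_{\rho\oplus\sigma}=\fs\oplus\fs_\sigma$. Otherwise, by Goursat's lemma,
$\fs$ is a quotient of $\fs_\sigma$. The closure of the image of any member
of $\cY_N$ has level at most $j-1$, so $\sigma\in X_N\setminus Y_N$, and
$\fs_{\rho\oplus\sigma}$ is the graph of some $\theta\in\Theta$. This graph
is normalized by $(\rho\oplus\sigma)(N)$ and $S$ has trivial center. Hence
$\sigma=\theta\circ\rho$, and the required condition is the equivariance of
$\xi$.

In particular, $W_N$ contains a neighborhood of the identity of $\cE_N$. It
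therefore contains the path component of the identity in $\cE_N$.

\smallskip
\emph{Step 2. On $\cX_N$, every $p\in N^{xx}$ can be written as $p=hs$ with
$h\in W_N$ and $s\in\cE_N$.}

Let $N_1\leq_f N$ and $\varepsilon$ be given by Lemma \ref{jordan} for the
group $N$ and the integer $n$. Write $p=wp_1$ with $w\in N$ and
$p_1\in N_1^{xx}$. Apply $(D_{j-1})$ to $p_1$ and to
$U(1)\times L\times L_1\times\dots\times L_t$, where the $L_i$ come from
Lemma \ref{fixed}. We obtain $w_1\in N_1$ such that $q=w_1^{-1}p_1$ is
uniformly within $\varepsilon/2$ of $1$ on $\cY_N$ and on all characters of
$N_1$. By Proposition \ref{basic}(3) and \eqref{log}, the map $\xi=\log q$
lies in $\fL(\cY_N)$.

On $Y_N$ the map $\xi$ is $\fs$-valued. It is equivariant there, since
$\fs_{\rho\oplus\theta\rho}$ is contained in the graph of $\theta$. Extend
it to an equivariant map $X_N\to\fs$ by Tietze's theorem and averaging over
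$\Theta$. Step 1 gives $\exp\xi\in W_N$, and $s=\exp(-\xi)q$ lies in
$\cE_N$. Thus we may take $h=ww_1\exp\xi$.

\smallskip
\emph{Step 3. The map $s$ of Step 2 belongs to $W_N$.}

Let $Q$ be the image of the group $W_N\cap\cE_N$ in $P_N$. Given $m\geq1$,
choose $M\leq_f N$ as in Proposition \ref{divisible}. Write $p=w_2p_2$ with
$w_2\in N$ and $p_2\in M^{xx}$. Step 2, applied to $M$, gives $p_2=h_2s_2$
on $\cX_M$, with $h_2\in W_M$ and $s_2\in\cE_M$. Composing with
$r:\cX_N\to\cX_M$, we get
\[
hs=w_2\,(h_2\circ r)\,(s_2\circ r).
\]
Since $h_2\circ r\in W_N$, it follows that
$s\,(s_2\circ r)^{-1}\in W_N\cap\cE_N$. Therefore
\[
[s]\in Q\cdot r^*P_M\subset Q\,P_N^m .
\]
This holds for every $m$. By Mal'cev's theorem \cite[5.4.16]{robinson},
every subgroup of a polycyclic group is an intersection of subgroups of
finite index. Each subgroup of finite index in $P_N$ contains some $P_N^m$.
Hence $[s]\in Q$. By the last assertion of Step 1, we conclude that
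$s\in W_N$.

\smallskip
Thus $p=hs\in W_N$, and $(D_j)$ is proved.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{free}]
For finite rank, combine Lemma \ref{hopf} and Theorem \ref{main}. In
general, let $I$ be a basis of $F$. For finite $J\subset I$, let $\pi_J$ be
the retraction of $F$ onto $F_J=\langle J\rangle$ that kills
$I\setminus J$. If $p\in F^{xx}$, then $p_J(\rho)=p(\rho\circ\pi_J)$ defines
an element of $F_J^{xx}$, whose image in $F^{xx}$ is a limit of elements of
$F_J$. As $p$ is uniformly continuous on the compact space $F^x_n=U(n)^I$,
we have $d_n(p_J,p)\to0$ as $J$ increases.
\end{proof}

\section{Surface Groups}

We now verify property (A) for a larger class. Two groups are called
\emph{commensurable} if they have isomorphic subgroups of finite index.

\begin{theorem}\label{class}
Let $\mathcal S$ be the smallest class of groups that contains the finitely
generated free groups and the fundamental groups of closed surfaces, and is
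closed under finite free products, finite direct products and
commensurability. Every $G\in\mathcal S$ has property {\rm(A)}, and hence is
dense in $G^{xx}$.
\end{theorem}

Two lemmas are needed. Throughout this section, cohomology has coefficients
in $\Fl$.

\begin{lemma}\label{products}
Property {\rm(A)} is preserved by commensurability, finite free products and
finite direct products.
\end{lemma}
\begin{proof}
The first assertion is immediate from the definition. Fix $L$, $\ell$ and
$j$, and let $G_1$ and $G_2$ have (A).

Let $N\leq_f G_1*G_2$. By Kurosh's theorem, $N=A_1*\dots*A_k$, where each
$A_i$ is infinite cyclic or commensurable with $G_1$ or $G_2$. Choose normal
subgroups $B_i\leq_f A_i$ such that $\Hom(A_i,L)\to\Hom(B_i,L)$ is zero on
reduced cohomology in degrees at most $j$. Let $M$ be the intersection of
the kernel of $N\to\prod_iA_i/B_i$ with the subgroup $N_0$ of Lemma
\ref{hopf}. Then $M$ is a free product of finitely many infinite cyclic
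groups and groups $y(M\cap A_i)y^{-1}$, and $\Hom(M,L)$ is the product of
the corresponding spaces. By the K\"unneth formula, it suffices to treat
each component of the restriction map. The cyclic factors are covered by
Lemma \ref{hopf}. Each of the other components is a composite of maps of
pairs
\begin{align*}
(\Hom(N,L),1)&\longrightarrow L\times(\Hom(A_i,L),1)\\
&\longrightarrow L\times(\Hom(M\cap A_i,L),1)
\longrightarrow(\Hom(M\cap A_i,L),1),
\end{align*}
given by $\rho\mapsto(\rho(y),\rho|_{A_i})$, restriction, and conjugation.
The middle map is zero on cohomology in degrees at most $j$.

For $G_1\times G_2$, it is enough to consider $N=A\times B$ with
$A\leq_f G_1$ and $B\leq_f G_2$. Regard $\Hom(A,L)$ as the subspace of
$\Hom(A\times B,L)$ consisting of the homomorphisms trivial on $B$. The
fibre over $\rho$ of the restriction map $\Hom(A\times B,L)\to\Hom(A,L)$ is
$\Hom(B,Z_\rho)$, where $Z_\rho$ is the centralizer of $\rho(A)$. These
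centralizers are stabilizers for the action of $L$ on a power of $L$, so
they form finitely many conjugacy classes. As in Lemma \ref{null}, the
Leray spectral sequence provides $B_1\leq_f B$ such that
\[
H^j(\Hom(A\times B_1,L),\Hom(A,L))\to H^j(\Hom(A\times B,L),\Hom(A,L))
\]
is zero. Choose also $A_1\leq_f A$ such that
$H^j(\Hom(A_1,L),1)\to H^j(\Hom(A,L),1)$ is zero. The pullback to
$\Hom(A\times B_1,L)$ of a class in $H^j(\Hom(A_1\times B_1,L),1)$ vanishes
on $\Hom(A,L)$. It therefore comes from the relative group above, and it
dies in $\Hom(A\times B,L)$.
\end{proof}

The next lemma compares flat bundles with topological bundles. Comparisons
of this kind, in sharper ranges, come from the Yang--Mills theory of Atiyah
and Bott \cite{ab}. The range that we need has a short proof.

\begin{lemma}\label{genus}
Let $L$ be a compact, connected, simply connected Lie group, and let $N$ be
the fundamental group of a closed orientable surface of genus $g\geq1$. The
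natural map
\[
\Hom(N,L)\longrightarrow\mathcal M_N=\mathrm{Map}_*(BN,BL)
\]
induces an isomorphism on $H^j$ for $j<g$.
\end{lemma}
\begin{proof}
Let $\mu_g:L^{2g}\to L$ be the product of $g$ commutators. The usual cell
structure of the surface identifies the map in the statement, up to weak
equivalence, with the inclusion of $\mu_g^{-1}(1)$ in the homotopy fibre of
$\mu_g$.

Consider the complex of sheaves $K_g=R(\mu_g)_*\Fl$ on $L$. For two
complexes, let $K*K'$ be the derived direct image of $K\boxtimes K'$ under
the multiplication of $L$. By the K\"unneth formula, $K_g=K_1^{*g}$. All
fibres of $\mu_1$ are non-empty and connected (\cite[Theorem 7.2]{amm},
\cite[Fact 3]{hl}). Thus there is an exact triangle $\Fl\to K_1\to C$, where
$\Fl$ is the constant sheaf and $C$ is concentrated in degrees at least $1$.

A change of variables in $L\times L$ shows that $\Fl*K$ and $K*\Fl$ are both
the constant complex with value $R\Gamma(L,K)$. The fibre of
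$K_1^{*g}\to C^{*g}$ is an iterated extension of the complexes
$C^{*i}*\Fl*K_1^{*(g-i-1)}$, so its cohomology sheaves are locally constant.
They are constant because $L$ is simply connected. Since $C^{*g}$ is
concentrated in degrees at least $g$, the sheaf $R^j(\mu_g)_*\Fl$ is
constant for $j<g$.

The homotopy fibre of $\mu_g$ is its pullback to the contractible space of
paths in $L$ starting at $1$. Proper base change and the Leray spectral
sequence over this path space now give the result.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{class}]
By Lemmas \ref{hopf} and \ref{products} and Theorem \ref{main}, it only
remains to prove (A) when $G$ is the fundamental group of a closed
orientable surface of genus at least $2$. The direct limits of $H^1(N;\Z)$
and $H^2(N;\Z)$ over $N\leq_f G$ are rational vector spaces. Indeed, they
are torsion free, a homomorphism $N\to\Z$ becomes divisible by $m$ on the
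preimage of $m\Z$, and restriction on $H^2$ is multiplication by the index.

Suppose first that $L$ is connected and simply connected. Then $BL$ is
$3$-connected, so $\mathcal M_N$ is simply connected. There are natural
exact sequences
\[
0\to H^2(N;\Z)\otimes\pi_{i+1}(L)\to\pi_i(\mathcal M_N)\to
H^1(N;\Z)\otimes\pi_i(L)\to0 .
\]
Hence the mapping telescope of the $\mathcal M_N$ along a cofinal chain of
subgroups is simply connected, and its homotopy groups are rational vector
spaces. Its reduced homology mod $\ell$ is therefore zero. The genus tends
to infinity along the chain, so Lemma \ref{genus} gives
$\varinjlim_N H_j(\Hom(N,L),1;\Fl)=0$. Each term is finite dimensional and
thus dies at a finite stage. Dualizing, we obtain the condition in (A)
for $L$.

If $L=T$ is a torus, then $\Hom(N,T)=H^1(N;\Z)\otimes T$. Restriction to a
suitable subgroup factors through the $\ell$-th power map of this torus,
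which is zero on reduced cohomology. By the K\"unneth formula, the condition
now holds for products of a torus and a simply connected group.

For arbitrary $L$, choose a covering $\widehat L\to L^0$ by such a product,
with finite central kernel $Z$. Given $N$, choose $N_1\leq_f N$ that is
mapped into $L^0$ by every $\rho\in\Hom(N,L)$. Let $N_2\leq_f N_1$ have index
divisible by $|Z|$. Restriction $H^2(N_1;Z)\to H^2(N_2;Z)$ is zero, so every
$\rho|_{N_2}$ lifts to $\widehat L$. Any two lifts agree on the intersection
$N_3$ of the kernels of all homomorphisms $N_2\to Z$. We obtain a based map
$\Hom(N,L)\to\Hom(N_3,\widehat L)$, which is continuous because its graph is
compact. For $M\leq_f N_3$, the restriction $\Hom(N,L)\to\Hom(M,L)$ thus
factors through $\Hom(N_3,\widehat L)\to\Hom(M,\widehat L)$, and the previous
case applies.
\end{proof}

\begin{example}
The class $\mathcal S$ contains $SL(2,\Z)$, all finitely generated Fuchsian
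groups, the direct product of two free groups of finite rank, and the braid
group on three strands. Each of these groups is dense in its Chu quasi-dual.
\end{example}

\section{Some General Remarks}

A finitely generated group that is not virtually Abelian is never Chu
reflexive \cite{thom}. For the groups considered here, the duality is
restored by completing. We include the short argument, which is a variant of
the criterion in \cite[Section 3]{hw}.

\begin{corollary}\label{reflexive}
Let $G$ be a free group or a member of $\mathcal S$. Then $G^{xx}$ is the
completion of $G$ with respect to the pseudometrics $d_n$. It has the same
Chu dual as $G$, and it is Chu reflexive.
\end{corollary}
\begin{proof}
The group $G$ is residually finite, so $\epsilon_G$ is injective, and its
image is dense in the complete group $G^{xx}$. Evaluation
$G^{xx}\times G^x_n\to U(n)$ is jointly continuous, so it defines a
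continuous map $G^x_n\to(G^{xx})^x_n$. Restriction to $G$ is a continuous
left inverse of this map, and it is injective by density. The two maps are
thus inverse homeomorphisms, and they preserve direct sums, tensor products
and equivalence. Under the resulting identification of $(G^{xx})^{xx}$ with
$G^{xx}$, the evaluation map of $G^{xx}$ is the identity.
\end{proof}

Property (A) is sufficient for density, but it is not necessary. Let $G$ be
a Kazhdan group having a finite dimensional unitary representation $\rho$
with infinite image. For each $N\leq_f G$, the space $N^x_n$ is a finite
union of conjugacy classes. Hence $G^{xx}=bG$ (see \cite{fh}), and $G$ is
dense in it. On the other hand, $\rho|_N$ never lies in the component of the
trivial representation, so (A) fails in degree zero. We have not obtained a
characterization of all the discrete groups that are dense in their
quasi-duals. Nor does our argument bound the length of the words in
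Corollary \ref{words}.

\end{document}
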